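\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{{\mathcal{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\te}{{\widetilde{e}}}
\newcommand{\tf}{{\widetilde{f}}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ran}{\rangle}
\newcommand{\lan}{\langle}

\begin{document}

\title{Monomial Crystals and Finite Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The crystal $B(\la)$ of an integrable highest weight module can be computed
with Laurent monomials. By a theorem of Kashiwara (\cite[Theorem 4.3]{K4}),
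every highest weight vector $M$ of the monomial crystal $\M_c$ generates a
copy of $B(\wt(M))$. This theorem and its variants have been reached in
three ways:
\begin{enumerate}
\item by quiver varieties, for symmetric Cartan matrices and dominant
monomials (Nakajima \cite{N1,N2}, who discovered the realization; see also
\cite{ST}),
\item by a reduction to rank two (\cite{KMN}) and a comparison with a doubly
infinite tensor product of the crystals $B_i$ and $T_\la$ (\cite{K4}),
\item by the same comparison made in arbitrary rank, for Nakajima's crystal on
a Dynkin diagram without odd cycles (\cite{HN}, where components with no
highest weight vector are treated as well).
\end{enumerate}
In (2) and (3) the main difficulty is to identify the infinite product. One
moves the $T_\la$'s across the $B_i$'s, decomposes the two halves into
translates of $B(\infty)$ and $B(-\infty)$ by a strong form of the embedding
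theorem of \cite{K2}, and applies the structure theory of the crystal of the
modified quantized enveloping algebra (\cite{K3}).

We give a proof which needs none of these steps, and in which $B_i$, $T_\la$
and $B(\pm\infty)$ do not occur. It covers every symmetrizable Kac--Moody
algebra, every $c$ with $c_{ij}+c_{ji}=1$, and every highest weight monomial,
dominant or not. The method is
\begin{enumerate}
\item[(4)] a comparison of $M$ with one explicit highest weight vector
\[
u_{N\rho}\otimes\tf_{i_1}^{R_1}u_{\mu_1}\otimes\cdots\otimes
\tf_{i_r}^{R_r}u_{\mu_r}
\]
of a finite tensor product of highest weight crystals.
\end{enumerate}
The component of this vector is known by complete reducibility. Thus we quote
only the basic theorems on crystal bases (\cite{K1}).

Several ideas are borrowed. The reduction to rank two is due to \cite{KMN}
and was applied to monomials in \cite{K4}; we prove it here rather than quote
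it. The resemblance between partial sums of exponents and the tensor product
rule underlies (2) and (3). Imitating $B_i$ by a string $\tf_i^{m}u_\mu$ goes
back to \cite{K2}. The new point is to start at a large depth $R_k$ in each
string, and to let these depths record $M$.

\section{Preliminary}

Let $\g$ be a symmetrizable Kac--Moody algebra with weight lattice $P$,
linearly independent simple roots $\alpha_i$, simple coroots $h_i$ and
fundamental weights $\La_i$ ($i\in I$). For the definition of crystals see
\cite{HK}. In any crystal,
\begin{equation}\label{eq:phi}
\vphi_i(b)=\eps_i(b)+\lan h_i,\wt(b)\ran .
\end{equation}

Let $J\subset I$. A \emph{$J$-word} is a finite product of operators $\tf_i$
with $i\in J$, and a \emph{word} is an $I$-word. An element is
\emph{$J$-highest} if it is killed by $\te_i$ for all $i\in J$. A
\emph{$J$-component} is a connected component for the arrows labelled by $J$.
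A weight $\mu\in P$ is \emph{$J$-dominant} if $\lan h_i,\mu\ran\ge0$ for
$i\in J$. In this case $B_J(\mu)$ denotes the crystal of the irreducible module
of highest weight $\mu$ over the subalgebra of $U_q(\g)$ generated by the
Cartan part and the $e_i,f_i$ ($i\in J$), and $u_\mu$ denotes its element of
weight $\mu$. We write $B(\mu)=B_I(\mu)$.

The tensor product rule reads as follows. For
$b=b_0\otimes\cdots\otimes b_r$ put
\[
\sigma_{i,k}(b)=\eps_i(b_k)-\sum_{l<k}\lan h_i,\wt(b_l)\ran
\qquad(0\le k\le r).
\]
Then $\eps_i(b)=\max_k\sigma_{i,k}(b)$, and $\tf_i$ acts on the last factor at
which this maximum is attained.

The next theorem is all that we quote. It expresses the existence and
uniqueness of crystal bases and their compatibility with tensor products,
together with complete reducibility.

\begin{theorem}[\cite{K1}; see also \cite{HK}]\label{th:basic}
\leavevmode
\begin{enumerate}
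\item[(i)] Every element of $B_J(\mu)$ is $Fu_\mu$ for some $J$-word $F$, and
$u_\mu$ is the only $J$-highest element. For $b\in B_J(\mu)$ and $i\in J$ one
has $\eps_i(b)=\max\{n;\te_i^nb\ne0\}$ and $\vphi_i(b)=\max\{n;\tf_i^nb\ne0\}$.
\item[(ii)] Every $J$-component of $B(\la)$, or of
$B_J(\mu_0)\otimes\cdots\otimes B_J(\mu_r)$, is isomorphic to some $B_J(\mu)$.
\end{enumerate}
\end{theorem}

We note two consequences. For $i,j\in J$ and $0\le m\le\lan h_j,\mu\ran$, the
element $\tf_j^mu_\mu$ is nonzero and
\begin{equation}\label{eq:string}
\eps_i(\tf_j^mu_\mu)=\delta_{ij}\,m,
\end{equation}
because $\mu-m\alpha_j+\alpha_i$ is not a weight of $B_J(\mu)$ if $i\ne j$.
Next, for $b\in B_J(\la)$ and a $J$-dominant $\nu$, the two numbers
$\sigma_{i,k}(b\otimes u_\nu)$ are $\eps_i(b)$ and $\eps_i(b)-\vphi_i(b)$.
Therefore
\begin{equation}\label{eq:shift}
\eps_i(b\otimes u_\nu)=\eps_i(b),\qquad\text{and}\qquad
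\tf_i(b\otimes u_\nu)=\tf_ib\otimes u_\nu\quad\text{if $\tf_ib\ne0$.}
\end{equation}

\section{Monomials}

We recall the definition in \cite[\S4]{K4}. Fix integers
$c=(c_{ij})_{i\ne j}$ with $c_{ij}+c_{ji}=1$. Let $\M_c$ be the set of Laurent
monomials in the variables $Y_i(n)$ ($i\in I$, $n\in\Z$), and put
\[
A_i(n)=Y_i(n)Y_i(n+1)\prod_{j\ne i}Y_j(n+c_{ji})^{\lan h_j,\alpha_i\ran}.
\]
For $M=\prod Y_i(n)^{y_i(n)}$ put
\[
\wt(M)=\sum_{i,n}y_i(n)\La_i,\qquad
\tau_{i,n}(M)=-\sum_{k>n}y_i(k),\qquad
\eps_i(M)=\max_{n\in\Z}\tau_{i,n}(M),
\]
and define $\vphi_i(M)$ by \eqref{eq:phi}. As usual, weights of monomials are
read modulo the weights orthogonal to all the $h_i$, so that $A_i(n)$ has
weight $\alpha_i$.

The number $\tau_{i,n}(M)$ is $0$ for $n\gg0$ and $-\lan h_i,\wt(M)\ran$ for
$n\ll0$. Hence $\eps_i(M)\ge0$ and $\vphi_i(M)\ge0$. Moreover, among the $n$
with $\tau_{i,n}(M)=\eps_i(M)$ there is a largest one $n_e$ if $\eps_i(M)>0$,
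and a smallest one $n_f$ if $\vphi_i(M)>0$. In these cases one puts,
respectively,
\[
\te_iM=A_i(n_e)M,\qquad \tf_iM=A_i(n_f)^{-1}M.
\]
One puts $\te_iM=0$ if $\eps_i(M)=0$, and $\tf_iM=0$ if $\vphi_i(M)=0$.

\begin{lemma}\label{lem:inv}
For monomials $M$ and $M'$, one has $M'=\tf_iM$ if and only if $M=\te_iM'$.
\end{lemma}

\begin{proof}
Division by $A_i(m)$ increases $\tau_{i,n}$ by $2$, $1$ or $0$ according as
$n<m$, $n=m$ or $n>m$. So if $m$ is the smallest maximum point before the
division, it is the largest one afterwards, and conversely. In this situation
the division increases $\eps_i$ by $1$ and decreases $\vphi_i$ by $1$. Hence
$\vphi_i$ is positive before it and $\eps_i$ is positive after it.
\end{proof}

\section{Rank two}

Let $J\subset I$ have one or two elements, say $J\subset\{1,2\}$. We order
$J\times\Z$ totally by giving $(1,n)$ the even height $2n$ and $(2,n)$ the odd
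height $2n+c_{12}-c_{21}$. For $i\ne j$, the height of $(j,m)$ minus that of
$(i,n)$ is $2(m+c_{ij}-n)-1$. Thus $(j,m)\succ(i,n)$ if and only if
$m+c_{ij}>n$. By the definition of $A_j(m)$ we get, for all $i,j\in J$,
\begin{equation}\label{eq:order}
\tau_{i,n}\bigl(A_j(m)^{-1}M\bigr)-\tau_{i,n}(M)=
\begin{cases}
\lan h_i,\alpha_j\ran&\text{if $(j,m)\succ(i,n)$,}\\
1&\text{if $(j,m)=(i,n)$,}\\
0&\text{if $(j,m)\prec(i,n)$.}
\end{cases}
\end{equation}

\begin{Prop}\label{prop:two}
Let $M$ be a $J$-highest monomial, and let $\la$ be a $J$-dominant weight with
$\lan h_i,\la\ran=\lan h_i,\wt(M)\ran$ for $i\in J$. If $F$ and $F'$ are
$J$-words such that $Fu_\la=F'u_\la\ne0$ in $B_J(\la)$, then
\[
FM=F'M\ne0,\qquad\text{and}\qquad
\eps_i(FM)=\eps_i(Fu_\la)\quad\text{for $i\in J$.}
\]
\end{Prop}

\begin{proof}
Let $d$ bound the lengths of $F$ and $F'$, and let $S$ be the finite set of
monomials obtained from $M$ by $J$-words of length at most $d$. For each
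$M'\in S$ and $i\in J$ choose a pair $(i,n)$ with $\tau_{i,n}(M')=\eps_i(M')$,
taking $n=n_f$ when $\tf_iM'\ne0$. List the chosen pairs as
$(i_1,n_1)\succ\cdots\succ(i_r,n_r)$.

Let $\rho=\sum_{i\in J}\La_i$. For an integer $N>2d$ and $1\le k\le r$ put
\[
R_k=N^k+\tau_{i_k,n_k}(M),\qquad
\mu_k=(N^{k+1}-N^k)\rho+R_k\alpha_{i_k},\qquad
\nu=N^{r+1}\rho-\la.
\]
Since $\lan h_i,\mu_k\ran=N^{k+1}+O(N^k)$ for $i\in J$, we can fix $N$ so large
that $\nu$ is $J$-dominant, $R_k\ge0$, and $\lan h_i,\mu_k\ran\ge R_k+d$ for all
$i\in J$ and all $k$. For $z\in\Z_{\ge0}^r$ with $|z|:=\sum_kz_k\le d$, put
\begin{align*}
M(z)&=A_{i_1}(n_1)^{-z_1}\cdots A_{i_r}(n_r)^{-z_r}M,\\
b(z)&=u_{N\rho}\otimes\tf_{i_1}^{R_1+z_1}u_{\mu_1}\otimes\cdots\otimes
\tf_{i_r}^{R_r+z_r}u_{\mu_r}.
\end{align*}
The $b(z)$ are distinct elements of
$B_J(N\rho)\otimes B_J(\mu_1)\otimes\cdots\otimes B_J(\mu_r)$.

Let $i\in J$. For $1\le k\le r+1$, the factors of $b(z)$ numbered
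$0,\dots,k-1$ have total weight $N^k\rho-\sum_{l<k}z_l\alpha_{i_l}$. So
$\sigma_{i,0}(b(z))=0$, and \eqref{eq:string} gives
\[
\sigma_{i,k}(b(z))=\delta_{i,i_k}(R_k+z_k)-N^k
+\sum_{l<k}\lan h_i,\alpha_{i_l}\ran z_l\qquad(1\le k\le r).
\]
If $i_k\ne i$, this is at most $-N+2d<0$. If $i_k=i$, it is exactly
$\tau_{i,n_k}(M(z))$, by \eqref{eq:order}. Now suppose $M(z)\in S$. By the
choice of the pairs, the maximum of the $\sigma_{i,k}(b(z))$ is the
nonnegative number $\eps_i(M(z))$. If $\tf_iM(z)\ne0$, it is attained last at
the index $k$ with $(i_k,n_k)=(i,n_f)$. The tensor product rule therefore
yields, for $M(z)\in S$:
\begin{enumerate}
\item[(a)] $\eps_i(b(z))=\eps_i(M(z))$;
\item[(b)] if $|z|<d$ and $\tf_iM(z)\ne0$, then $\tf_iM(z)=M(z')$ and
$\tf_ib(z)=b(z')$, where $z'$ is obtained from $z$ by adding $1$ to that $z_k$.
\end{enumerate}

By (a), $b(0)$ is $J$-highest of weight $N^{r+1}\rho$. So is
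$u_\la\otimes u_\nu$. By Theorem~\ref{th:basic}, there is an isomorphism
$\theta$ between their components with $\theta(u_\la\otimes u_\nu)=b(0)$. We
claim that for every $J$-word $G$ of length $p\le d$ with $Gu_\la\ne0$, there is
a $z$ with $|z|=p$ such that
\begin{equation}\label{eq:match}
GM=M(z)\qquad\text{and}\qquad\theta(Gu_\la\otimes u_\nu)=b(z).
\end{equation}
This is clear for $p=0$. If it holds for $G$, then (a) and \eqref{eq:shift}
give
\begin{equation}\label{eq:eps}
\eps_i(GM)=\eps_i(b(z))=\eps_i(Gu_\la)\qquad(i\in J),
\end{equation}
and hence $\vphi_i(GM)=\vphi_i(Gu_\la)$ by \eqref{eq:phi}. So if $p<d$ and
$\tf_iGu_\la\ne0$, then $\tf_iGM\ne0$, and (b) and \eqref{eq:shift} give
\eqref{eq:match} for $\tf_iG$. This proves the claim.

As $b(z)$ determines $z$, \eqref{eq:match} shows that $Gu_\la$ determines the
monomial $GM$. Together with \eqref{eq:eps}, this is the proposition.
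\end{proof}

\begin{example}
Take $\g=\mathfrak{sl}_3$, $c_{12}=0$, $c_{21}=1$, $M=Y_1(0)$ and $d=2$. One may
use the pairs $(2,1)\succ(1,0)$ and $N=5$, so that
\[
b(z)=u_{5\rho}\otimes\tf_2^{\,5+z_1}u_{15\La_1+30\La_2}\otimes
\tf_1^{\,25+z_2}u_{150\La_1+75\La_2}.
\]
Then $Y_1(0)\xrightarrow{1}Y_1(1)^{-1}Y_2(1)\xrightarrow{2}Y_2(2)^{-1}$
corresponds to $b(0,0)\xrightarrow{1}b(0,1)\xrightarrow{2}b(1,1)$.
\end{example}

\section{Monomial realization}

\begin{theorem}[Kashiwara]\label{th:main}
Let $M\in\M_c$ satisfy $\te_iM=0$ for all $i\in I$, and let $\la=\wt(M)$. Then
there is an isomorphism from $B(\la)$ onto the connected component of $M$,
sending $u_\la$ to $M$.
\end{theorem}

\begin{proof}
The weight $\la$ is dominant, since $\lan h_i,\la\ran=\vphi_i(M)\ge0$. We first
show that every $b\in B(\la)$ has the following property.
\begin{enumerate}
\item[$(*)$] All the words $F$ with $Fu_\la=b$ send $M$ to one and the same
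monomial $\Phi(b)$, and $\eps_j(\Phi(b))=\eps_j(b)$ for all $j\in I$.
\end{enumerate}
Note that $\Phi(b)$ then has the weight of $b$. The words in question have a
common length, and we use induction on it. The case $b=u_\la$ is clear.

Let $b=\tf_iFu_\la$ and $j\in I$. Put $J=\{i,j\}$, and let $b_J$ be the
$J$-highest element of the $J$-component of $b$. By Theorem~\ref{th:basic},
this component is $B_J(\wt(b_J))$, and $Fu_\la=Gb_J$ for a $J$-word $G$. By
induction $(*)$ holds for $b_J$ and for $Fu_\la$. Hence $\Phi(b_J)$ is
$J$-highest and
\[
\tf_iFM=\tf_iG\,\Phi(b_J).
\]
Since $\tf_iGb_J=b$, Proposition~\ref{prop:two} shows that the right-hand side
is a monomial which depends only on $b$ and $J$, and on which $\eps_j$ takes
the value $\eps_j(b)$. Two expressions $b=\tf_iFu_\la=\tf_jF'u_\la$ can be
treated with the same set $J=\{i,j\}$, and so $\tf_iFM=\tf_jF'M$. This proves
$(*)$.

The map $\Phi\colon B(\la)\to\M_c$ preserves $\wt$ and $\eps_i$, hence also
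$\vphi_i$. So each $\te_i$ or $\tf_i$ kills $\Phi(b)$ exactly when it kills $b$.
With $\Phi(0)=0$, it follows that $\Phi$ commutes with the $\tf_i$ by
construction, and with the $\te_i$ by Lemma~\ref{lem:inv}. Its image is
therefore the connected component of $M$.

Finally, suppose $\Phi(b)=\Phi(b')$, and take a product $E$ of $\te_i$'s with
$Eb=u_\la$. Then $\Phi(Eb')=M$, so $Eb'$ is an $I$-highest element of $B(\la)$.
Thus $Eb'=u_\la=Eb$, and $b=b'$.
\end{proof}

In Proposition~\ref{prop:two}, the bound on the size of $J$ served only to
produce a total order satisfying \eqref{eq:order}.

\begin{example}
Let $I=\{1,\dots,\ell\}$ and $c_{ij}=1$ for $i<j$. Order the pairs $(i,n)$
first by $n$ and then by $i$. Then \eqref{eq:order} holds on all of
$I\times\Z$. The proof of Proposition~\ref{prop:two} applies with $J=I$ and
gives $(*)$ directly.
\end{example}

\begin{example}
For $\g=A_2^{(1)}$ and $c_{01}=c_{12}=c_{20}=1$, formula \eqref{eq:order} would
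force $(0,n)\prec(1,n)\prec(2,n)\prec(0,n)$. It is for such $c$ that we pass
through rank two.
\end{example}

\end{document}
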